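\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Uniqueness and fine structure of the symmetric\\ equilibrium of Hotelling location games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Hotelling's location game each of $n$ firms picks a site and is paid the mass of consumers in its Voronoi cell. Pure equilibria often fail to exist, and symmetric mixed equilibria have been understood only in special cases. We prove that for every $n\ge3$, every dimension $d$ and every consumer density $f$ on $\R^d$ there is exactly one symmetric equilibrium. With no regularity assumption, it converges to the consumer distribution as $n\to\infty$, and the firms around a typical consumer converge to a Cox process. Wherever $f$ is smooth and positive, the equilibrium agrees with the density $f-c_d\,n^{-2/d}\dv(f^{-2/d}\nabla f)$, up to a relative error $O(n^{-3/d})$, on all balls down to any polynomially small radius. On a sphere of any dimension we prove the same expansion for an actual equilibrium density. It follows that a Cox process Hotelling game on a sphere, with any smooth positive base density, has a Nash equilibrium once the total budget is large.
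\end{abstract}

\noindent{\bf Classification}: 60G55; 91A06; 91B72

\section{Introduction}

\subsection{Informal problem formulation}

This paper concerns the classical \emph{location game} of Hotelling. Consumers are spread over a metric space according to a probability measure $\eta$. Each of $n$ firms chooses one site, all at the same time, and each consumer buys from the nearest firm. A firm is paid its market share, which is the $\eta$ measure of its \emph{Voronoi cell}. The firms are interchangeable and pure equilibria are often absent, so the natural solution is a \emph{symmetric equilibrium}. This is a law $\mu_n$ from which each firm is content to draw its site when its rivals do so independently.

Does the game single out one such law? Do the firms follow the consumers when there are many of them? How much remains of the tendency to cluster that Hotelling found for two firms? We answer these questions in all dimensions. Suppose that $\eta$ has a density $f$ on $\R^d$.
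\begin{enumerate}
\item For every $n\ge3$ there is exactly one symmetric equilibrium $\mu_n$ (Theorems \ref{thm:unique} and \ref{thm:exist}).
\item As $n\to\infty$, $\mu_n$ converges to $\eta$. On the line the distribution functions differ by at most $1/n$. The convergence persists at the scale $n^{-1/d}$ of a single cell, where the firms around a random consumer $Y$ become a Poisson process of random intensity $f(Y)$ (Theorems \ref{thm:weak} and \ref{thm:cox}).
\item Wherever $f$ is smooth and positive, $\mu_n$ is described, on all polynomially small scales, by the density $f+n^{-2/d}f_1$, where
\begin{equation}\label{eq:f1}
f_1:=-\frac{\Gamma(2+2/d)}{2d\,\omega_d^{2/d}}\,\dv\big(f^{-2/d}\nabla f\big)
\end{equation}
and $\omega_d$ is the volume of the unit ball of $\R^d$ (Theorem \ref{thm:local}). In particular, firms crowd the nondegenerate peaks of demand by an amount of exact order $n^{-2/d}$.
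\end{enumerate}
For smooth positive densities on a sphere and large $n$, we show that the equilibrium really has a density (Theorem \ref{thm:sphere}). This gives Nash equilibria for the corresponding Cox process Hotelling games (Theorem \ref{thm:coxgame}).

The starting point is an identity showing that, with three or more firms, the payoff is a strictly monotone function of the rivals' strategy. Uniqueness follows at once. The finer results are harder, because the identity controls only a negative Sobolev norm, while the linearized payoff is one derivative stronger than that norm allows. We recover the missing derivative by exact integrations by parts.

\subsection{Literature survey}

The game goes back to Hotelling \cite{Hotelling}. Eaton and Lipsey \cite{EL} showed that on the line there is no pure equilibrium when the number of firms exceeds twice the number of modes of the density. Shaked \cite{Shaked75} ruled out pure equilibria for three firms in the plane. Existence of mixed equilibria in compact markets is due to Dasgupta and Maskin \cite{DM} and Simon \cite{Simon}. We include a short existence proof because we also need unbounded markets and Poisson populations.

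Much less is known about what the mixed equilibria are. For three firms and uniform consumers on $[0,1]$, Shaked \cite{Shaked82} found the uniform law on $[1/4,3/4]$. For $n\ge4$ in the same market, Ewerhart \cite{Ewerhart} characterized the symmetric equilibria that are invariant under reflection by a boundary value problem. We know of no earlier uniqueness theorem for general $n$ and general consumer distributions, even on the line.

Osborne and Pitchik \cite{OP} identified the consumer distribution as the limit on an interval, under differentiability and convergence hypotheses on the unknown equilibria. Unconditional limit theorems are known in discrete settings. N\'u\~nez and Scarsini \cite{NS} treat finitely many sites. Frongillo, Hsu, Monroe and Thilagar \cite{FHMT} treat finitely many consumer positions, and obtain an error of at most $1/n$ at each position once $n$ is large in terms of the smallest atom.

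Our point of departure is the work of Anantharam and Baccelli \cite{AB}. In their \emph{Cox process Hotelling game}, each player chooses an intensity measure of prescribed mass, absolutely continuous with respect to $\eta$, and receives the Voronoi cells of the resulting Poisson points. They prove that a Nash equilibrium, if there is one, is unique, pure and proportional to the budgets. They establish existence when $\eta$ is invariant under a transitive group of isometries of a compact space, and ask when it holds in general. The idea of combining convexity with the constant sum property is theirs. Lemma \ref{lem:monotone} turns it into a quantitative identity that also holds for a fixed number of firms.

In the language of Hofbauer and Sandholm \cite{HS}, that identity makes the game strictly stable, and we use it in the manner of Minty \cite{Minty}. The weights in Section \ref{sec:local} follow the method of Agmon \cite{Agmon}. The Galerkin argument in Section \ref{sec:sphere} follows Kato's method for locally coercive equations \cite{Kato}.

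We do not study asymmetric equilibria of the $n$-firm game, and we do not claim that $\mu_n$ is absolutely continuous in Euclidean markets.

\subsection{Notational conventions}

$B(y,r)$ is the closed ball with center $y$ and radius $r$, and $\Sp^d$ is the unit sphere of $\R^{d+1}$ with its geodesic metric. On $\R^d$ and $\Sp^d$, $|B|$ is the volume of $B$, densities are taken with respect to volume, and $\eps:=n^{-1/d}$. Smooth means infinitely differentiable. The positive constants $c$ and $C$ may change from line to line and never depend on $n$.

\subsection{Structure of the paper}

Section \ref{sec:games} defines the games, and Section \ref{sec:lemmas} collects the basic properties of the payoff. Section \ref{sec:general} proves uniqueness, existence and the two limit theorems that need no smoothness. Section \ref{sec:local} treats smooth Euclidean markets. Section \ref{sec:sphere} treats spheres and Cox process Hotelling games. An appendix contains the estimates on spherical harmonics.

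\section{Hotelling location games}\label{sec:games}

\subsection{Two population models}

Let $D$ be a Polish space with metric $\dist$, and let $\eta$ be a Borel probability measure on $D$. We treat two models together. Each is specified by a function on $[0,\infty)$:
\begin{align*}
\vp(m)&:=(1-m/n)_+^{\,n-1}&&\text{in the \emph{fixed model}, where $n\ge3$ is an integer},\\
\vp(m)&:=e^{-m}&&\text{in the \emph{Poisson model}, where $n>0$ is real}.
\end{align*}
For a probability measure $\mu$ on $D$, let $\mu_<(y,x)$ and $\mu_=(y,x)$ be the masses of $\{z:\dist(y,z)<\dist(y,x)\}$ and $\{z:\dist(y,z)=\dist(y,x)\}$. Define
\begin{equation}\label{eq:payoff}
u_\mu(x):=n\int_D\int_0^1\vp\big(n\mu_<(y,x)+tn\mu_=(y,x)\big)\,dt\,\eta(dy).
\end{equation}
Then $u_\mu(x)/n$ is the expected share of a firm at $x$, with ties split equally. Its rivals are $n-1$ independent samples from $\mu$ in the fixed model, and a Poisson process of intensity $n\mu$ in the Poisson model. To see this, give every firm an independent uniform label $t\in[0,1]$ and award ties to the smallest label. Statements apply to both models unless one is specified.

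The function $\vp$ is convex and has integral $1$. On $[0,n]$ it is strictly decreasing and strictly convex. For fixed $j$ and $s$ and all large $n$,
\begin{equation}\label{eq:phi}
|\vp^{(j)}(m)|\le e^{-m/2}\quad(m\ge0),\qquad \vp''(m)\ge c(s)>0\quad(0\le m\le s).
\end{equation}
We put $\bar u:=\int_0^n\vp$. This is $1$ in the fixed model and $1-e^{-n}$ in the Poisson model.

\subsection{Symmetric equilibrium}

\begin{defi}
A probability measure $\mu$ on $D$ is a \emph{symmetric equilibrium} if $u_\mu(x)\le\int u_\mu\,d\mu$ for every $x\in D$.
\end{defi}

The restriction to $n\ge3$ in the fixed model is necessary for uniqueness.

\begin{exm}
With uniform consumers on a circle, two firms each receive $1/2$ wherever they stand. So for $n=2$ every $\mu$ is a symmetric equilibrium.
\end{exm}

\section{Supporting lemmas}\label{sec:lemmas}

\subsection{A formula for the average payoff}

Given probability measures $\mu,\nu$ and a consumer $y$, put
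\[
F(y,r):=n\mu(B(y,r)),\qquad G(y,r):=n\nu(B(y,r)).
\]
Let $\gamma_y$ be the curve traced by $(F,G)$ as $r$ increases, with every jump, including one at $r=0$, filled in by a straight segment. It is a continuous monotone curve from $(0,0)$ to $(n,n)$.

\begin{lem}\label{lem:conserve}
We have $\int u_\mu\,d\nu=\int\eta(dy)\int_{\gamma_y}\vp(F)\,dG$. In particular $\int u_\mu\,d\mu=\bar u$. Hence $\mu$ is a symmetric equilibrium if and only if $u_\mu\le\bar u$ everywhere, and then $u_\mu=\bar u$ holds $\mu$-almost everywhere.
\end{lem}

\begin{proof}
Apply Fubini's theorem to \eqref{eq:payoff}. For fixed $y$, the image of $n\nu$ under $x\mapsto\dist(y,x)$ is $dG$. At a jump of $G$ the integral over $t$ is the integral along the inserted segment. If $\nu=\mu$, the inner integral is $\int_0^n\vp$ for every $y$.
\end{proof}

\subsection{Monotonicity of the payoff}

Let $\Phi(m):=\int_0^m\vp$, which is concave, and define
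\[
\kappa(a,b):=\vp(a)+\vp(b)-2\vp\Big(\frac{a+b}2\Big),\qquad
\Psi(a,b):=2\Phi\Big(\frac{a+b}2\Big)-\Phi(a)-\Phi(b).
\]
Both are nonnegative and vanish on the diagonal, and $\kappa>0$ elsewhere in $[0,n]^2$. For $a<b$ we have $\kappa(a,b)=\int_a^b\vp''(m)\min(m-a,b-m)\,dm$. So by \eqref{eq:phi}, for large $n$,
\begin{equation}\label{eq:kappa}
\kappa(a,b)\ge c(s)\min\{1,(a-b)^2\}\quad\text{whenever }\min(a,b)\le s.
\end{equation}

\begin{lem}\label{lem:monotone}
Along any continuous monotone curve $(F,G)$,
\begin{equation}\label{eq:form}
\big(\vp(F)-\vp(G)\big)\,d(G-F)=\kappa(F,G)\,d(F+G)+2\,d\Psi(F,G).
\end{equation}
Consequently, for all probability measures $\mu$ and $\nu$,
\begin{equation}\label{eq:monotone}
\int u_\mu\,d\nu+\int u_\nu\,d\mu-2\bar u=\mcE(\mu,\nu):=\int\eta(dy)\int_{\gamma_y}\kappa(F,G)\,d(F+G)\ge0.
\end{equation}
If $\mcE(\mu,\nu)=0$ then, for $\eta$-almost every $y$, the measures $\mu$ and $\nu$ agree on all balls centered at $y$.
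\end{lem}

\begin{proof}
We have $d\Psi=\vp(\frac{F+G}2)\,d(F+G)-\vp(F)\,dF-\vp(G)\,dG$. Substituting this gives \eqref{eq:form}. Now integrate along $\gamma_y$, at both ends of which $\Psi=0$, and use Lemma \ref{lem:conserve}. For the last claim, parametrize $\gamma_y$ by $F+G$. The integrand is continuous and is positive off the diagonal, so the integral vanishes only if $\gamma_y$ is the diagonal.
\end{proof}

\subsection{Balls determine a strategy}

\begin{lem}\label{lem:balls}
Suppose that $D\subseteq\R^d$ or $D=\Sp^d$ and $\eta$ has a density, or that $D\subseteq\R$ and $\eta$ is not a point mass. Then $\mcE(\mu,\nu)=0$ implies $\mu=\nu$.
\end{lem}

\begin{proof}
Put $\sigma:=\mu-\nu$. For $\eta$-almost every $y$, every bounded measurable function of $\dist(y,\cdot)$ has zero integral against $\sigma$.

Suppose that $\eta$ has a density. In $\R^d$, the real analytic function $y\mapsto\int e^{-|x-y|^2}\sigma(dx)$ vanishes on a set of positive volume, hence everywhere. Taking Fourier transforms gives $\sigma=0$. On $\Sp^d$ the same reasoning applies to $y\mapsto\int e^{t\,x\cdot y}\sigma(dx)$ for each $t\ge0$. So the Laplace transform of $\sigma$ on $\R^{d+1}$ vanishes, and $\sigma=0$.

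In the remaining case, $\sigma$ changes sign under reflection in each of two distinct points. It is therefore invariant under a nonzero translation. Being finite, it is zero.
\end{proof}

\subsection{Smooth strategies}\label{subsec:smooth}

Here $D$ is $\R^d$ or $\Sp^d$. We index radii $r$ by $v:=n|B(y,r)|$, so that $cv\le(r/\eps)^d\le Cv$. Let $A_vg(y)$ be the average of $g$ over the sphere of radius $r$ about $y$, and put
\[
M_vg(y):=n\int_{B(y,r)}g=\int_0^vA_{v'}g(y)\,dv'.
\]
If $\eta$ and $\mu$ have densities $f$ and $g$, polar coordinates about $x$ show that $u_\mu$ equals
\begin{equation}\label{eq:ug}
u_g:=\int A_v\big[f\,\vp(M_vg)\big]\,dv,
\end{equation}
where $v$ runs over $(0,n|D|)$. In the next lemma we regard \eqref{eq:ug} as a definition, so that $f$ and $g$ need not be integrable. We write $Tg:=g\,u_g$.

\begin{lem}\label{lem:expand}
Let $f$ be smooth, bounded together with each of its derivatives, and bounded below by a positive constant. Fix an integer $m\ge0$ and a number $b>0$. For large $n$,
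\[
\|Tf-f-\eps^2f_1\|_{C^m}\le C\eps^3,
\]
where $f_1$ is given by \eqref{eq:f1}. Moreover, if $g,g'\ge1/b$ have $C^{m+2}$ norms at most $b$, then
\[
\|Tg-Tg'\|_{C^m}\le C\eps^2\|g-g'\|_{C^{m+2}}.
\]
\end{lem}

\begin{proof}
By Taylor's formula, $A_v=\mathrm{Id}+r^2N_v$ and $M_v=v(\mathrm{Id}+r^2N'_v)$, where $N_v$ and $N_v'$ are uniformly bounded from $C^{m+2}$ to $C^m$. As operators from $C^{m+4}$ to $C^m$,
\[
N_v=\frac{\Delta}{2d}+O(r^2),\qquad N_v'=\frac{\Delta}{2(d+2)}+O(r^2).
\]
Since $g\int_0^\infty f\vp(vg)\,dv=f$, we get
\[
Tg-f=g\int r^2\Big\{N_v[f\vp(M_vg)]+vf\,(N_v'g)\int_0^1\vp'\big(tM_vg+(1-t)vg\big)\,dt\Big\}\,dv.
\]
On the sphere one must also subtract $g\int_{n|D|}^\infty f\vp(vg)\,dv$. That term and its derivative in $g$ are exponentially small in $n$.

All arguments of $\vp$ and $\vp'$ above are at least $v/b$. By \eqref{eq:phi}, the expression in braces, viewed as a map from $g\in C^{m+2}$ to $C^m$, is $O(e^{-cv})$, and so is its derivative in $g$. As $r^2\le C\eps^2v^{2/d}$, the second claim follows.

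For the first claim take $g=f$ and use $r^2=\eps^2(v/\omega_d)^{2/d}(1+O(r^2))$. Up to $O(\eps^4)$ in $C^m$, the difference $Tf-f$ equals
\begin{multline*}
\frac{\eps^2f}{\omega_d^{2/d}}\int_0^\infty v^{2/d}\Big\{\frac{\Delta[f\vp(vf)]}{2d}+\frac{vf\vp'(vf)\,\Delta f}{2(d+2)}\Big\}\,dv\\
=\frac{\eps^2}{2d\,\omega_d^{2/d}}\big\{f\Delta(f^{-2/d})-f^{-2/d}\Delta f\big\}\int_0^\infty s^{2/d}\vp(s)\,ds.
\end{multline*}
The last expression in braces is $-(1+2/d)\dv(f^{-2/d}\nabla f)$. The last integral is $\Gamma(1+2/d)+O(1/n)$, and $1/n\le\eps$.
\end{proof}

\section{General results}\label{sec:general}

\subsection{Uniqueness of the symmetric equilibrium}

\begin{thm}\label{thm:unique}
Let $D$ and $\eta$ be arbitrary, and let $\mu$ be a symmetric equilibrium. Then every probability measure $\nu$ satisfies
\begin{equation}\label{eq:minty}
\int u_\nu\,d\mu\ge\bar u+\mcE(\mu,\nu).
\end{equation}
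Any two symmetric equilibria agree on all balls centered at $\eta$-almost every point. Under the hypotheses of Lemma \ref{lem:balls} there is at most one symmetric equilibrium.
\end{thm}

\begin{proof}
Since $u_\mu\le\bar u$, Equation \eqref{eq:monotone} gives \eqref{eq:minty}. If $\nu$ is also a symmetric equilibrium, the left side of \eqref{eq:minty} is at most $\bar u$, so $\mcE(\mu,\nu)=0$. Apply Lemmas \ref{lem:monotone} and \ref{lem:balls}.
\end{proof}

In the fixed model, \eqref{eq:minty} says that a firm playing $\mu$ secures the share $1/n$ against every common strategy of its rivals.

\subsection{Existence of the symmetric equilibrium}

\begin{thm}\label{thm:exist}
Let $D$ be $\Sp^d$ or a closed convex subset of $\R^d$, and let $\eta$ have a density. Then there is exactly one symmetric equilibrium $\mu_n$, and it has no atoms. In the Euclidean case it is also the symmetric equilibrium of the game in which firms may stand anywhere in $\R^d$.
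\end{thm}

\begin{proof}
Uniqueness is Theorem \ref{thm:unique}. We use repeatedly that the points equidistant from two distinct sites form a null set.

First let $D$ be $\R^d$ or $\Sp^d$. Take finite sets $D_j$ that increase to a dense set. For $\mu$ supported on $D_j$, the payoffs depend continuously on $\mu$. So Kakutani's fixed point theorem gives a probability measure $\lambda_j$ on $D_j$ with $u_{\lambda_j}\le\bar u$ on $D_j$. Along a subsequence, $\lambda_j$ converges vaguely to a measure $\mu$ of mass $1-\beta$.

Suppose $x$ is not an atom of $\mu$, and take $x_j\in D_j$ tending to $x$. By Fubini's theorem $\mu_=(y,x)=0$ for almost every $y$, so $u_{\lambda_j}(x_j)\to u_\mu(x)$. Therefore
\begin{equation}\label{eq:offatoms}
u_\mu(x)\le\bar u\quad\text{whenever }\mu\{x\}=0.
\end{equation}
Thus $\beta<1$, since $\mu=0$ would give $u_\mu=n>\bar u$. On the sphere $\beta=0$ by compactness. On $\R^d$, for every $L>0$,
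\[
\bar u\,\lambda_j\{|x|>L\}=\int_{|x|>L}u_{\lambda_j}\,d\lambda_j\le\int\eta(dy)\int_{n\lambda_j(B(y,L-|y|))}^n\vp,
\]
where a ball of negative radius is empty. Letting $j\to\infty$ and then $L\to\infty$ gives $\beta\int_0^n\vp\le\int_{n(1-\beta)}^n\vp$. As $\vp$ is strictly decreasing on $[0,n]$, this forces $\beta=0$.

Now suppose $\mu\{x\}=a>0$. Take points $x_i^+$ and $x_i^-$ that are not atoms and tend to $x$ from opposite directions along a geodesic. For almost every $y$ we have $\mu_=(y,x)=a$, and eventually one of $x_i^\pm$ is closer to $y$ than $x$ is, while the other is farther. Writing $F:=n\mu_<(y,x)$, strict convexity gives
\[
\bar u\ge\lim_i\frac{u_\mu(x_i^+)+u_\mu(x_i^-)}2=n\int\frac{\vp(F)+\vp(F+na)}2\,\eta(dy)>u_\mu(x).
\]
With \eqref{eq:offatoms}, this contradicts $\int u_\mu\,d\mu=\bar u$. So $\mu$ has no atoms and is a symmetric equilibrium.

Finally, let $D\subset\R^d$ be closed and convex with $\eta(D)=1$, and let $\mu$ be the equilibrium on $\R^d$. The nearest point projection $\pi$ onto $D$ satisfies $|\pi x-y|<|x-y|$ for $x\notin D$ and $y\in D$. For almost every $y$, the function $r\mapsto\mu(B(y,r))$ is continuous. For such $y$ and $\mu$-almost every $x$, its value at $|x-y|$ exceeds all its earlier values. If $\mu(D)<1$, it follows that $\int u_\mu(\pi x)\,\mu(dx)>\bar u$, which is impossible. So $\mu$ is also an equilibrium on $D$.
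\end{proof}

From now on, Euclidean markets with a density are taken to be $D=\R^d$. Since $\mu_n$ has no atoms, the tie term in \eqref{eq:payoff} may be dropped, and $r\mapsto\mu_n(B(y,r))$ is continuous for almost every $y$.

\subsection{Convergence to the consumer distribution}

\begin{thm}\label{thm:weak}
In the fixed model, let $D$ and $\eta$ be arbitrary and let $\mu_n$ be symmetric equilibria. Then $\mu_n\to\eta$ weakly. If $D$ is a closed interval of $\R$, then
\[
\sup_x\big|\mu_n((-\infty,x])-\eta((-\infty,x])\big|\le\frac1n.
\]
\end{thm}

\begin{proof}
Draw a consumer $Y$ from $\eta$ and $n$ firms from $\mu_n$, independently. Let $X$ be the site of the firm that serves $Y$. The law of $X$ is $u_{\mu_n}\mu_n$, which equals $\mu_n$ by Lemma \ref{lem:conserve}. So $(X,Y)$ is a coupling of $\mu_n$ and $\eta$.

A site that is strictly closer to $Y$ than $X$ is beats each of the first $n-1$ firms. Hence, for every $x\in D$,
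\begin{equation}\label{eq:entrant}
\Pp\big(\dist(Y,x)<\dist(Y,X)\big)\le u_{\mu_n}(x)/n\le1/n.
\end{equation}
Given $\delta>0$, choose a finite set $S$ with $\Pp(\dist(Y,S)>\delta)\le\delta$. Then $\Pp(\dist(Y,X)>\delta)\le\delta+\#S/n$. So $\dist(Y,X)\to0$ in probability, which gives weak convergence.

On the line, the difference of the distribution functions is $\Pp(X\le x<Y)-\Pp(Y\le x<X)$. The second probability is at most $1/n$ by \eqref{eq:entrant}. So is the first, by \eqref{eq:entrant} at sites decreasing to $x$.
\end{proof}

\subsection{The Cox process limit}

Weak convergence says nothing about the scale on which firms compete with each other. The monotonicity identity reaches that scale for every density.

\begin{thm}\label{thm:cox}
Let $\eta$ have a density $f$ on $\R^d$, and let $Y$ have law $\eta$. For every ball $B\subset\R^d$,
\[
n\mu_n(Y+\eps B)\to f(Y)\,|B|\quad\text{in probability as }n\to\infty.
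\]
Consequently, if $(X_i)$ are the equilibrium sites, drawn independently of $Y$, then $\{(X_i-Y)/\eps\}$ converges in law to the Cox process with intensity $f(Y)\,dx$.
\end{thm}

\begin{proof}
Write $\mu:=\mu_n$ and fix $\beta>0$. Choose a continuous positive probability density $g$, and a continuous compactly supported $f_0$ with $0\le f_0\le g$, both within $\beta$ of $f$ in $L^1$. Put $\nu:=\frac12(\mu+g\,dx)$. Let $u^0$ denote \eqref{eq:payoff} with $f_0\,dy$ in place of $\eta$.

Since $\mu\le2\nu$, each consumer contributes at most $2\bar u\le2$ to the formula of Lemma \ref{lem:conserve} for $\int u_\nu\,d\mu$. Together with the convexity of $\vp$, this gives
\[
\int u_\nu\,d\mu\le2\beta+\int u_\nu^0\,d\mu\le2\beta+\frac12\int u^0_\mu\,d\mu+\frac12\sup_xu^0_g(x).
\]
Here $\int u^0_\mu\,d\mu=\bar u\int f_0\le1$. We also have $\sup_xu_g^0(x)\le1+o(1)$. Indeed, given $\tau>0$, choose $\delta$ so that $g$ varies by a factor at most $1+\tau$ on each ball of radius $2\delta$ that meets the support of $f_0$. Consumers farther than $\delta$ from $x$ contribute $O(ne^{-cn})$. The others contribute at most
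\[
n\int(1+\tau)g(x)\,\vp\Big(\frac{n\omega_d\,g(x)|x-y|^d}{1+\tau}\Big)\,dy=(1+\tau)^2.
\]
By \eqref{eq:minty} we conclude that $\mcE(\mu,\nu)\le2\beta+o(1)$.

Put $F:=n\mu(B(y,r))$ and $G:=n\int_{B(y,r)}g$, so that $\nu$ corresponds to $(F+G)/2$. Fix $s,\tau>0$. Suppose that $|F-G|>\tau$ at some radius where $G\le s$, and consider the first radius at which $|F-G|=\tau$. On the preceding stretch, over which $F+G$ increases by $\tau/2$, we have $|F-G|\ge\tau/2$ and $F,G\le s+\tau$. By \eqref{eq:kappa}, the inner integral defining $\mcE(\mu,\nu)$ is then at least $c(s,\tau)$. So such consumers $y$ have mass at most $C(s,\tau)\beta+o(1)$.

Take $r=\eps t$ with $t$ fixed. Then $G\to g(y)\omega_dt^d$, and $g\to f$ in $\eta$-probability as $\beta\to0$. Letting $n\to\infty$, then $\beta\to0$, then $s\to\infty$ proves the first claim for $B=B(0,t)$. It follows for $B(z,t)$, because the law of $Y+\eps z$ tends to $\eta$ in total variation and $f(Y+\eps z)\to f(Y)$ in probability.

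Every subsequence has a further subsequence along which the convergence holds almost surely for all rational balls. Along it, the measures $n\mu_n(Y+\eps\,\cdot)$ converge vaguely to $f(Y)\,dx$. These are the conditional mean measures of the rescaled sites. Given $Y$, those sites form a binomial or a Poisson process, so the second claim follows from the Poisson limit theorem.
\end{proof}

\section{Smooth Euclidean markets}\label{sec:local}

We now localize the monotonicity identity. The equilibrium is only known to be an atomless measure, so every estimate must hold for such measures.

\subsection{Integrals over balls}

Let $\sigma$ be a finite signed measure on $\R^d$ without atoms. For a multi-index $\alpha$, put
\[
K_\alpha(y,r):=\int_{B(y,r)}(x-y)^\alpha\sigma(dx),\qquad
\|\sigma\|^2:=\int\frac{|\hat\sigma(\xi)|^2}{(1+|\xi|)^{d+1}}\,d\xi<\infty.
\]
The third estimate below is the important one. It contains a derivative in $r$, and yet it is controlled by the same norm as the other two.

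\begin{lem}\label{lem:forms}
Let $R\ge1$. Let $W(y,r)$ be a compactly supported $C^1$ function on $\R^d\times[0,\infty)$ that vanishes for $r\ge2R$. With constants depending only on $d,\alpha,\beta$,
\begin{align}
\int\!\!\int_0^1K_0^2\,r^{d-1}\,dr\,dy&\ge c\|\sigma\|^2,\label{eq:lower}\\
\int\!\!\int_0^{2R}K_\alpha^2\,dr\,dy&\le CR^C\|\sigma\|^2,\label{eq:upper}\\
\Big|\int\!\!\int W K_\alpha\,d_rK_\beta\,dy\Big|&\le CR^C\|W\|_{C^1}\|\sigma\|^2,\label{eq:commutator}
\end{align}
where $d_r$ denotes Stieltjes integration in $r$.
\end{lem}

\begin{proof}
Up to a constant factor, the Fourier transform of $x^\alpha1_{B(0,r)}$ is $r^{d+|\alpha|}(\partial^\alpha\Theta)(r\xi)$, where $\Theta(\xi):=|\xi|^{-d/2}J_{d/2}(|\xi|)$. The standard asymptotics of Bessel functions give $|\partial^\alpha\Theta(\xi)|\le C(1+|\xi|)^{-(d+1)/2}$ and, for large $|\xi|$,
\[
\Theta(\xi)=c|\xi|^{-(d+1)/2}\big[\cos\big(|\xi|-(d+1)\pi/4\big)+O(1/|\xi|)\big].
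\]
Hence $\int_0^1r^{3d-1}\Theta(r\xi)^2\,dr\ge c(1+|\xi|)^{-d-1}$. Plancherel's theorem now gives \eqref{eq:lower} and \eqref{eq:upper}.

For \eqref{eq:commutator}, write $a:=x-y$, $b:=z-y$ and $s:=\max(|a|,|b|)$. For a polynomial $P$ define
\begin{align*}
\mathcal S(W,P)&:=\iiint W(y,s)P(a,b)\,dy\,\sigma(dx)\,\sigma(dz),\\
\mathcal T(W,P)&:=\iiint W(y,s)P(a,b)\,1_{\{|b|<|a|\}}\,dy\,\sigma(dx)\,\sigma(dz).
\end{align*}
The set $\{|a|=|b|\}$ is null, so the integral in \eqref{eq:commutator} is $\mathcal T(W,a^\beta b^\alpha)$. We have
\[
W(y,s)=-\int_0^{2R}\partial_rW(y,r)\,1_{\{|a|\le r\}}1_{\{|b|\le r\}}\,dr.
\]
By \eqref{eq:upper} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:S}
|\mathcal S(W,P)|\le CR^C\|\partial_rW\|_\infty\|\sigma\|^2.
\end{equation}
If $P$ is symmetric in $a$ and $b$, then $\mathcal T(W,P)=\frac12\mathcal S(W,P)$. If $P$ is antisymmetric, it vanishes on $a=b$, so $P=\sum_j(a_j-b_j)P_j$ for some polynomials $P_j$. Put $V(y,r):=-\int_r^\infty tW(y,t)\,dt$. For $x\ne z$ and almost every $y$,
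\[
\frac{\partial}{\partial y_j}\big[V(y,s)\big]=(\partial_jV)(y,s)-b_jW(y,s)-(a_j-b_j)W(y,s)\,1_{\{|b|<|a|\}},
\]
where $\partial_jV$ is the derivative in the first argument only. Multiply by $P_j$ and integrate by parts in $y$ to obtain
\[
\mathcal T\big(W,(a_j-b_j)P_j\big)=\mathcal S(\partial_jV,P_j)-\mathcal S(W,b_jP_j)-\mathcal S\big(V,(\partial_{a_j}+\partial_{b_j})P_j\big).
\]
Since $\partial_rV=rW$ and $\partial_r\partial_jV=r\partial_jW$, all three terms are bounded by \eqref{eq:S}.
\end{proof}

\subsection{Structure of the equilibrium on small scales}

\begin{thm}\label{thm:local}
Let $f$ be a probability density on $\R^d$ that is smooth and positive on an open set $\Omega$. Let $Z\subset\Omega$ be compact and let $a>0$. As $n\to\infty$, uniformly over balls $B\subset Z$ of radius at least $n^{-a}$,
\[
\mu_n(B)=\int_B\big(f+n^{-2/d}f_1\big)\,dx+O(n^{-3/d})\,|B|.
\]
If $f$ is constant on $\Omega$, then $\mu_n(B)=\eta(B)\,(1+O(n^{-a}))$.
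\end{thm}

\begin{proof}
\emph{Step 1: an approximate equilibrium.}
Let $Z'\subset\Omega$ be a compact neighborhood of $Z$. Choose $\delta>0$ and a function $\tilde f$ satisfying the hypotheses of Lemma \ref{lem:expand} that equals $f$ within distance $3\delta$ of $Z'$. Define $T$ using $\tilde f$, and put $g_0:=\tilde f$ and $g_{j+1}:=Tg_j$. By Lemma \ref{lem:expand} and induction, $\|g_{j+1}-g_j\|_{C^m}=O(\eps^{2j+2})$ for all fixed $j$ and $m$. So for $j\ge1$ the function $g:=g_j$ satisfies
\begin{equation}\label{eq:approx}
u_g=1+O(\eps^{2j+2}),\qquad g=\tilde f+\eps^2\tilde f_1+O(\eps^3).
\end{equation}
If $f$ is constant on $\Omega$ we take $\tilde f$ constant, and then $g=\tilde f$.

We shall show that for every $A$, if $j$ is large enough, then
\begin{equation}\label{eq:goal}
\Big|\int\psi\,d\mu_n-\int\psi g\,dx\Big|\le Cn^{-A}\|\psi\|_{C^{d+1}}
\end{equation}
for all $x_0\in Z'$ and all smooth $\psi$ supported in $B(x_0,\eps)$. The theorem follows from this. Indeed, squeeze $1_B$ between smooth functions that differ only within distance $n^{-2a-3}$ of $\partial B$, and split them by a partition of unity at scale $\eps$. These operations cost only a fixed power of $n$.

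We write $\mcN$ for any term that is $O(n^{-A})$, where $A$ can be made as large as we wish by increasing $j$ and the Taylor order $p$ used below. All measures that we integrate against have mass $O(n)$, so integration preserves such terms. We write $\lesssim$ for an inequality up to a constant times a fixed power of $\log n$. All bounds are uniform in $x_0$.

\emph{Step 2: rescaling and rough bounds.}
Move $x_0$ to the origin and dilate space by $L:=1/\eps$. Let $\mu$ be $n$ times the image of $\mu_n$. Write $f,g$ for $f(\cdot/L),g(\cdot/L)$, and put $\nu:=g\,dx$ and $\mcB_t:=B(0,t\delta L)$. Define
\[
F:=\mu(B(y,r)),\qquad G:=\nu(B(y,r)),\qquad H:=G-F,\qquad R:=(\log n)^2.
\]
In these units the equilibrium conditions read
\begin{equation}\label{eq:eqm}
\int f(y)\,\vp\big(F(y,|x-y|)\big)\,dy\le\bar u,\quad\text{with equality for $\mu$-almost every }x.
\end{equation}

Choose a constant $t_0$ such that $\int_{B(x,t_0)}f\ge2$ for all $x\in\mcB_2$. Restricting \eqref{eq:eqm} to $y\in B(x,t_0)$ gives $\vp(\mu(B(x,2t_0)))\le1/2$. Since $\vp(m)\ge1-m$, we get $\mu(B(x,2t_0))\ge1/2$. Thus every ball of radius $R$ in $\mcB_2$ has mass at least $cR^d$.

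If $x\in\mcB_1$ and $|y-x|\ge R$, then $B(y,|x-y|)$ contains such a ball. These consumers therefore contribute at most $ne^{-cR^d}=\mcN$ to \eqref{eq:eqm}. The corresponding contribution to $u_g$ is also $\mcN$, since $g\ge c$.

It follows that, for $\mu$-almost every $x\in\mcB_1$, the consumers within distance $R$ of $x$ contribute at least $1/2$ to \eqref{eq:eqm}. Integrate this against $\mu$ over $B(y,2R)$, where $y\in\mcB_{1/2}$. Each consumer contributes at most $\int\vp(F)\,dF\le1$, so $\frac12\mu(B(y,2R))\le\int_{B(y,3R)}f$. Hence
\begin{equation}\label{eq:rough}
F,\ G,\ |H|\le CR^d\qquad(y\in\mcB_{1/2},\ r\le2R).
\end{equation}

\emph{Step 3: a localized inequality.}
Put
\[
\chi(x):=\exp\big(-|x|^2/L^{3/2}\big),\qquad \sigma:=\chi1_{\mcB_1}(\nu-\mu).
\]
Note that $\chi=\mcN$ outside $\mcB_{1/8}$. Let $\zeta(r)$ be smooth and nonincreasing, equal to $1$ on $[0,R]$ and to $0$ on $[2R,\infty)$, with $|\zeta'|\le1$. Let $w$ be $f$ times a smooth cutoff with values in $[0,1]$ and bounded gradient, equal to $1$ on $\mcB_{1/4}$ and supported in $\mcB_{1/2}$.

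By \eqref{eq:approx} and Step 2, the function
\[
x\mapsto\int f(y)\,\zeta(|x-y|)\,\big[\vp(F)-\vp(G)\big](y,|x-y|)\,dy
\]
is at most $\mcN$ on $\mcB_1$, and is $\mcN$ in absolute value at $\mu$-almost every point of $\mcB_1$. Integrate it against $\chi\sigma$. Replacing $f$ by $w$ changes the result by $\mcN$, so
\begin{equation}\label{eq:I}
I:=\int w(y)\int\zeta(r)\big[\vp(F)-\vp(G)\big]\,d_r\big[(\chi\sigma)(B(y,r))\big]\,dy\le\mcN.
\end{equation}

From now on $y\in\mcB_{1/2}$ and $r\le2R$. Then $B(y,r)\subset\mcB_1$, and
\[
(\chi\sigma)(B(y,r))=\chi(y)^2H+\chi(y)J,\qquad
J:=\int_{B(y,r)}\Big(\frac{\chi(x)}{\chi(y)}-\frac{\chi(y)}{\chi(x)}\Big)\sigma(dx).
\]
We have $\log(\chi(y)/\chi(x))=(2y\cdot(x-y)+|x-y|^2)/L^{3/2}$. For $|x-y|\le2R$, Taylor's formula therefore gives
\begin{align*}
\frac{\chi(y)}{\chi(x)}&=1+\sum_{1\le|\alpha|\le p}a_\alpha(y)(x-y)^\alpha+\mcN,\\
\frac{\chi(x)}{\chi(y)}-\frac{\chi(y)}{\chi(x)}&=\sum_{1\le|\beta|\le p}b_\beta(y)(x-y)^\beta+\mcN,
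\end{align*}
where all $a_\alpha$ and $b_\beta$ have $C^1$ norm $O(L^{-1/2})$ on $\mcB_{1/2}$. In the notation of Lemma \ref{lem:forms},
\begin{equation}\label{eq:HJ}
\chi(y)H=K_0+\sum a_\alpha K_\alpha+\mcN,\qquad J=\sum b_\beta K_\beta+\mcN,
\end{equation}
and the last error is $\mcN$ also in total variation in $r$. The function $K_0$ is $\mcN$ for $y\notin\mcB_{1/4}$ and vanishes for $y\notin\mcB_2$. So \eqref{eq:lower} and \eqref{eq:upper} give, for large $n$,
\begin{align}
\int_{\mcB_{1/4}}\int_0^1\chi(y)^2H^2\,r^{d-1}\,dr\,dy&\ge c\|\sigma\|^2-\mcN,\label{eq:Hlower}\\
\int_{\mcB_{1/2}}\int_0^{2R}\chi(y)^2H^2\,dr\,dy&\lesssim\|\sigma\|^2+\mcN.\label{eq:Hupper}
\end{align}

\emph{Step 4: the main term dominates.}
Write $\vp(F)-\vp(G)=-\vp'(G)H+Q$, where $0\le Q\le H^2$. Then $I=I_0+I_1+I_2$, with
\begin{align*}
I_0&:=\int w\chi^2\int\zeta\,[\vp(F)-\vp(G)]\,d_rH\,dy,\\
I_1&:=-\int w\chi\int\zeta\,\vp'(G)H\,d_rJ\,dy,\qquad
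I_2:=\int w\chi\int\zeta\,Q\,d_rJ\,dy.
\end{align*}

To $I_0$ we apply \eqref{eq:form}. The last term there contributes $-2\int\zeta'\Psi\,dr\ge0$. For $r\le1$ we have $G\le C$, so \eqref{eq:kappa} and \eqref{eq:rough} give $\kappa(F,G)\ge cR^{-2d}H^2$. Also $d_rG\ge cr^{d-1}dr$. By \eqref{eq:Hlower},
\[
I_0\ge cR^{-2d}\|\sigma\|^2-\mcN.
\]

In $I_1$ we substitute \eqref{eq:HJ}. Up to $\mcN$, this gives a finite sum of integrals of the form \eqref{eq:commutator}, with $W=-w\zeta\vp'(G)a_\alpha b_\beta$ and $a_0:=1$. Each has $\|W\|_{C^1}\lesssim L^{-1/2}$, so
\[
|I_1|\lesssim L^{-1/2}\|\sigma\|^2+\mcN.
\]

For $I_2$, the definition of $J$ gives $|d_rJ|\lesssim L^{-1/2}\chi(y)\,d_r(F+G)$. The measure $d_rF$ may be singular, but $F+G=2G-H$, and so
\[
\int\zeta H^2\,d_r(F+G)=2\int\zeta H^2\,d_rG+\frac13\int\zeta'H^3\,dr\lesssim\int_0^{2R}H^2\,dr
\]
by \eqref{eq:rough}. With \eqref{eq:Hupper}, this gives $|I_2|\lesssim L^{-1/2}\|\sigma\|^2+\mcN$.

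Since $L^{-1/2}$ is smaller than every negative power of $\log n$, Equation \eqref{eq:I} now forces $\|\sigma\|=\mcN$. Finally, if $\psi$ is supported in the unit ball, then
\[
\Big|\int\psi\,d(\nu-\mu)\Big|=\Big|\int\frac\psi\chi\,d\sigma\Big|\le C\|\psi\|_{C^{d+1}}\|\sigma\|.
\]
In the original units this implies \eqref{eq:goal}.
\end{proof}

\section{Markets on a sphere}\label{sec:sphere}

No estimate at positive scales can show that a measure is absolutely continuous. On $\Sp^d$ we therefore construct an equilibrium density directly. The consumer density need not have any symmetry. Rotations are used only to differentiate.

\subsection{An energy norm}

Let $X_i$ run over the vector fields $x_j\partial_k-x_k\partial_j$, $j<k$, on $\Sp^d$. They are skew-adjoint, they commute with the self-adjoint operators $A_v$ and $M_v$, and $\sum_iX_i^2=\Delta$. For a word $I=(i_1,\dots,i_k)$ put $X^I:=X_{i_1}\cdots X_{i_k}$ and $|I|:=k$. For $h$ of mean zero, define
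\[
\|h\|_k^2:=\sum_{|I|=k}\int_0^1\|M_vX^Ih\|_{L^2}^2\,dv=\sum_{\ell\ge1}\big(\ell(\ell+d-1)\big)^k\,m_\ell\,\|h_\ell\|_{L^2}^2.
\]
Here $h_\ell$ is the component of $h$ among the spherical harmonics of degree $\ell$, and $m_\ell$ is the integral over $v\in[0,1]$ of the squared eigenvalue of $M_v$ on these harmonics. The norms increase with $k$. For $k\ge1$ and every $\theta>0$ they satisfy $\|h\|_{k-1}\le\theta\|h\|_k+C_\theta\|h\|_0$.

\begin{lem}\label{lem:norm}
Fix $b>0$ and $k\ge d+1$. For large $n$ and smooth $h$ of mean zero,
\begin{gather}
\|h\|_{C^{k-d-1}}\le C\|h\|_{H^{k-(d+1)/2}}\le C\|h\|_k,\label{eq:sobolev}\\
\int e^{-bv}\|M_vh\|_{L^2}^2\,dv\le C\|h\|_0^2,\qquad
\int e^{-bv}\|A_vh\|_{L^2}^2\,dv\le C\big(\|h\|_0^2+\eps^2\|h\|_1^2\big).\label{eq:weighted}
\end{gather}
\end{lem}

\begin{proof}
Let $\hat A_v(\ell)$ and $\hat M_v(\ell)$ be the eigenvalues in degree $\ell\ge1$. Appendix \ref{sec:app} shows that
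\begin{equation}\label{eq:mult}
\begin{gathered}
m_\ell\ge c(1+\eps\ell)^{-d-1},\qquad \int e^{-bv}\hat M_v(\ell)^2\,dv\le C(1+\eps\ell)^{-d-1},\\
\int e^{-bv}\hat A_v(\ell)^2\,dv\le C(1+\eps\ell)^{-d+1}.
\end{gathered}
\end{equation}
These give \eqref{eq:weighted}. Since $\eps\le1$, they also give the second inequality in \eqref{eq:sobolev}. The first is the Sobolev embedding.
\end{proof}

\subsection{Existence of an equilibrium density}

\begin{thm}\label{thm:sphere}
Let $f$ be a smooth positive probability density on $\Sp^d$, and let $m\ge0$. For all large $n$, the symmetric equilibrium has a positive density $g_n\in C^m$, and
\[
\|g_n-f-n^{-2/d}f_1\|_{C^m}\le Cn^{-3/d}.
\]
\end{thm}

\begin{proof}
Put $k:=m+2d+3$. We look for $h$ of mean zero such that $u_{f+h}$ is constant. By \eqref{eq:sobolev} there is $\delta>0$, independent of $n$, such that $\|h\|_k\le\delta$ implies $f+h\ge\frac12\min f$ and $\|h\|_{C^{k-d-1}}\le1$. Let $h$ be smooth with $\|h\|_k\le\delta$, and put $g:=f+h$. Angle brackets denote the $L^2$ inner product.

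\emph{Step 1: the estimate without derivatives.}
Put $w:=f\int_0^1\vp'(M_v(f+th))\,dt$. Then $\partial_vw\ge0$ everywhere, and $\partial_vw\ge c$ for $v\le1$. We have $A_vh=\partial_vM_vh$, and $M_vh$ vanishes at both ends of the range of $v$. So \eqref{eq:ug} gives
\begin{equation}\label{eq:k0}
\langle u_g-u_f,h\rangle=\int\langle wM_vh,\partial_vM_vh\rangle\,dv=-\frac12\iint(\partial_vw)(M_vh)^2\le-c\|h\|_0^2.
\end{equation}

\emph{Step 2: the estimate with $k$ derivatives.}
Let $|I|=k$ and $H_I:=M_vX^Ih$. By the Leibniz and chain rules,
\[
X^I\big[f\vp(M_vg)\big]=f\vp'(M_vg)H_I+E_I(g).
\]
Here $E_I(g)$ is the sum of $f\vp'(M_vg)M_vX^If$ and finitely many products
\[
(X^{J_0}f)\,\vp^{(q)}(M_vg)\prod_{i=1}^qM_vX^{J_i}g,\qquad \sum_{i=0}^q|J_i|=k,\quad |J_i|\le k-1\ \text{ for }i\ge1.
\]
Put $E:=E_I(g)-E_I(f)=\int_0^1\partial_tE_I(f+th)\,dt$, and expand $\partial_vE$ into products. Each product contains a derivative of $\vp$ evaluated at a point at least $cv$. It contains at least one factor $M_vX^Jh$ or $A_vX^Jh$, always with $|J|\le k-1$, and at most one such factor has $|J|>k/2$. Since $k/2\le k-d-1$, the factors with $|J|\le k/2$ are $O(1+v)$, as are the factors built from $f$. By \eqref{eq:phi}, for some $b>0$,
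\[
|\partial_vE|\le Ce^{-bv}\sum_{|J|\le k-1}\big(|M_vX^Jh|+|A_vX^Jh|\big).
\]
Integrating by parts in $v$ as in Step 1, we find
\begin{align*}
\langle X^I(u_g-u_f),X^Ih\rangle&=\iint\big(f\vp'(M_vg)H_I+E\big)\,\partial_vH_I\\
&=-\frac12\iint f\vp''(M_vg)(A_vg)H_I^2-\iint(\partial_vE)H_I.
\end{align*}
Sum over $I$ and use \eqref{eq:weighted}. This gives
\[
\langle u_g-u_f,(-\Delta)^kh\rangle\le-c\|h\|_k^2+C\big(\|h\|_{k-1}+\eps\|h\|_k\big)\|h\|_k.
\]
For large $n$, interpolation bounds the right side by $-\frac c2\|h\|_k^2+C\|h\|_0^2$. Let $\Lambda:=C_0+(-\Delta)^k$, with $C_0$ a large constant. By \eqref{eq:k0},
\[
\langle u_g-u_f,\Lambda h\rangle\le-c\|h\|_k^2.
\]
Lemma \ref{lem:expand} gives $u_f=1+O(\eps^2)$ in $C^{2k}$. Hence $|\langle u_f,\Lambda h\rangle|=|\langle\Lambda(u_f-1),h\rangle|\le C\eps^2\|h\|_k$. So there is a constant $C_1$ such that, for large $n$,
\begin{equation}\label{eq:inward}
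\langle u_{f+h},\Lambda h\rangle<0\quad\text{whenever }\|h\|_k=C_1\eps^2.
\end{equation}

\emph{Step 3: solving the equation.}
Let $\Pi_j$ be the orthogonal projection onto the harmonics of degrees $1,\dots,j$. On its range, consider the continuous vector field $h\mapsto\Lambda\Pi_ju_{f+h}$. By \eqref{eq:inward}, it has negative inner product with $h$ on the boundary of the ellipsoid $\{\|h\|_k\le C_1\eps^2\}$. By Brouwer's theorem it has a zero $h^{(j)}$ in this ellipsoid.

By \eqref{eq:sobolev}, a subsequence of $h^{(j)}$ converges uniformly to a function $h$ of mean zero with $\|h\|_{C^{m+2}}\le C\eps^2$. The continuous function $u_{f+h}$ is orthogonal to all nonconstant harmonics, so it is constant. Therefore $g_n:=f+h$ is the density of a symmetric equilibrium, which is the only one by Theorem \ref{thm:unique}. Finally, $u_{g_n}=\bar u$, so Lemma \ref{lem:expand} gives
\[
\bar u\,g_n=Tg_n=Tf+O(\eps^4)=f+\eps^2f_1+O(\eps^3)\quad\text{in }C^m.
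\]
As $|\bar u-1|\le e^{-n}$, the proof is complete.
\end{proof}

\subsection{Nash equilibria of Cox process Hotelling games}

In the game $(D,\eta,\rho_1,\dots,\rho_N)$ of \cite{AB}, player $i$ chooses an intensity $\rho_i\lambda_i$, where $\lambda_i$ is a probability measure absolutely continuous with respect to $\eta$. Put $\rho:=\sum_i\rho_i$ and $\nu:=\sum_i\rho_i\lambda_i/\rho$. In the notation of our Poisson model with $n=\rho$, the value formula of \cite{AB} says that player $i$ receives $(\rho_i/\rho)\int u_\nu\,d\lambda_i$. These values sum to $\bar u$.

\begin{thm}\label{thm:coxgame}
Let $\eta$ have a smooth positive probability density $f$ on $\Sp^d$. There is $\rho_0$ such that, for every $N\ge2$ and all positive budgets with $\rho\ge\rho_0$, the Cox process Hotelling game $(\Sp^d,\eta,\rho_1,\dots,\rho_N)$ has exactly one Nash equilibrium. In it, the intensity of player $i$ has density
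\[
\rho_i\big(f+\rho^{-2/d}f_1+O(\rho^{-3/d})\big)
\]
with respect to volume.
\end{thm}

\begin{proof}
Let $\mu$ be the symmetric equilibrium of the Poisson model with $n=\rho$. By Theorem \ref{thm:sphere} it has a density, so it is absolutely continuous with respect to $\eta$ and every player may choose it. If all do, player $i$ receives $\rho_i\bar u/\rho$.

Suppose that player $i$ alone deviates, and let $\rho\nu$ be the new total intensity. By \eqref{eq:minty}, the other players together receive
\[
\frac{\rho-\rho_i}{\rho}\int u_\nu\,d\mu\ge\frac{\rho-\rho_i}{\rho}\,\bar u.
\]
So player $i$ receives at most $\rho_i\bar u/\rho$, and the profile is a Nash equilibrium. By \cite[Section 5.1]{AB}, a Cox process Hotelling game has at most one Nash equilibrium, even among randomized strategies. The expansion is that of Theorem \ref{thm:sphere}.
\end{proof}

\appendix

\section{Eigenvalues of the averaging operators}\label{sec:app}

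We prove \eqref{eq:mult}. Let $P^d_\ell$ be the Jacobi polynomial of degree $\ell$ with both parameters equal to $d/2-1$, normalized by $P^d_\ell(1)=1$. By the Funk--Hecke formula and one integration of the Jacobi equation,
\[
\hat A_v(\ell)=P_\ell^d(\cos r),\qquad \hat M_v(\ell)=n\omega_d(\sin r)^d\,P_{\ell-1}^{d+2}(\cos r).
\]
We use three classical facts \cite[Theorems 7.32.1, 7.32.2 and 8.21.13]{Szego}. For $0\le r\le\pi$,
\[
|P^d_\ell(\cos r)|\le1,\qquad |P^d_\ell(\cos r)|\le C(1+\ell\sin r)^{-(d-1)/2}.
\]
For $1/\ell\le r\le\pi/2$, with $c\le c_\ell\le C$,
\[
P^d_\ell(\cos r)=\frac{c_\ell}{(\ell\sin r)^{(d-1)/2}}\Big[\cos\Big(\Big(\ell+\frac{d-1}2\Big)r-\frac{(d-1)\pi}4\Big)+O\Big(\frac1{\ell r}\Big)\Big].
\]

Since $dv=nd\omega_d(\sin r)^{d-1}dr$, the upper bounds give
\[
\int e^{-bv}\hat A_v(\ell)^2\,dv\le C\min\Big\{1,\ \frac{n}{\ell^{d-1}}\int_0^\pi e^{-c(r/\eps)^d}dr\Big\}\le C(1+\eps\ell)^{-d+1}.
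\]
They also give $\hat M_v(\ell)^2\le C\min\{v^2,\ (r/\eps)^{d-1}(\eps\ell)^{-d-1}\}$. Integrating against $e^{-bv}\,dv$ yields the stated upper bound for $\hat M_v$.

For the lower bound, first let $\eps\ell\ge C_2$, where $C_2$ is a large constant. As $v$ runs over $[1/2,1]$, the radius is of order $\eps$ and covers an interval of length at least $c\eps$. The asymptotic formula, applied to $P^{d+2}_{\ell-1}$, then gives $m_\ell\ge c(\eps\ell)^{-d-1}$. Now let $\eps\ell<C_2$. Bernstein's inequality for trigonometric polynomials gives $P^{d+2}_{\ell-1}(\cos r)\ge1-\ell r\ge1/2$ for $r\le\eps/(2C_2)$. So $\hat M_v(\ell)\ge cv$ on a fixed interval of values of $v$ starting at $0$, and $m_\ell\ge c$.

\end{document}
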